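\documentclass[11pt, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\hpd}{\natural}
\newcommand{\ld}{{}^{\natural}}
\newcommand{\lp}{{}^{\perp}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
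\DeclareMathOperator{\RHom}{RHom}
\newcommand{\RG}{\mathrm{R}\Gamma}

\begin{document}

\title{Homological projective duality is not an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lefschetz category has a left and a right homological projective dual,
and it was left open by Kuznetsov and Perry whether the two are always
Lefschetz equivalent. We give a necessary and sufficient condition for this
to hold, and show that it can fail for a normal projective variety with a
single singular point. In fact, every positive even integer occurs as the
period of a projective variety under homological projective duality, and
there is a projective variety whose iterated duals are pairwise inequivalent.
\end{abstract}

\maketitle

\section{Introduction}

The reflexivity theorem says that a complex projective variety, however
singular, is the projective dual of its projective dual. Homological
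projective duality (HPD), due to Kuznetsov~\cite{K}, lifts projective duality
to derived categories, and Perry~\cite{P} extended it to categories that need
not be smooth or proper. This extension is the foundation for the theory of
categorical joins~\cite{KP}. The purpose of this paper is to determine when
HPD, in this generality, is an involution.

\subsection{The two duals}

A Lefschetz category over $\bP(V)$ is a $\bP(V)$-linear category~$\cA$ with a
distinguished subcategory $\cA_0$, its center, whose twists generate $\cA$ in
a controlled way. Under two standard hypotheses, called strongness and
moderateness, it has a \emph{right dual}~$\cA^\hpd$ and a \emph{left
dual}~$\ld\cA$, which are Lefschetz categories over $\bP(V^\vee)$. Perry's
duality theorem says that the two operations are inverse to each other:
\begin{equation*}
\ld(\cA^\hpd) \simeq \cA \simeq (\ld\cA)^\hpd .
\end{equation*}
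To obtain a reflexivity theorem for a single operation, one needs to identify
$\cA^\hpd$ with $\ld\cA$.

The underlying $\bP(V^\vee)$-linear categories are always
equivalent~\cite[Lemma~7.2]{P}, and under additional hypotheses there is an
equivalence matching the centers~\cite[Proposition~7.12]{P}. Whether such an
equivalence always exists is left open in~\cite[Remark~2.20]{KP}. Our first
result reduces this to a question about $\cA$ itself.

\begin{theorem}\label{thm-criterion}
Let $\cA$ be a strong, moderate Lefschetz category over $\bP(V)$. The
following are equivalent:
\begin{enumerate}
\item There is a Lefschetz equivalence $\cA^\hpd \simeq \ld\cA$.
\item There is a $\bP(V)$-linear autoequivalence of $\cA$ that takes the left
orthogonal $\lp\cA_0$ onto the right orthogonal $\cA_0^\perp$.
\end{enumerate}
\end{theorem}

A Serre functor supplies such an autoequivalence. In particular, the two
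duals agree when~$\cA$ is the category of perfect complexes on a projective
Gorenstein variety (Corollary~\ref{cor-gorenstein}).

\subsection{Periods of HPD}

Our main result shows that one non-Gorenstein point is enough to destroy
reflexivity. When they are defined, we write $\cA^{(n)}$ for the $n$-fold
right dual of $\cA$ and $\cA^{(-n)}$ for the $n$-fold left dual.

\begin{theorem}\label{thm-main}
Let $r$ be a positive integer or $\infty$. There exist a normal projective
variety~$X \subset \bP(V)$ with at most one singular point, and a Lefschetz
structure of length~$2$ on $\cA = \Perf(X)$, with the following properties:
\begin{enumerate}
\item For every $n \in \bZ$, the iterated dual $\cA^{(n)}$ is defined and is
a strong, moderate Lefschetz category.
\item There is a Lefschetz equivalence $\cA^{(n)} \simeq \cA^{(n')}$ if and
only if $n \equiv n' \pmod{2r}$. For~$r = \infty$ this condition means
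$n = n'$.
\end{enumerate}
In particular, if $r > 1$ then $\cA^\hpd$ and $\ld\cA$ are not Lefschetz
equivalent.
\end{theorem}

The variety $X$ is obtained as follows. Take a quadric section of the join of
a line with a Veronese or Segre variety $D$. It has two points at which it
looks like the cone over $D$, and we blow up one of them. The Lefschetz
structure is defined by a line bundle on the exceptional divisor, and
dualizing twice twists this bundle by the inverse of the canonical bundle of
the smooth locus of $X$. The remaining singular point prevents the twist from
being induced by a $\bP(V)$-linear autoequivalence.

\subsection{Scope and earlier work}

These results settle a foundational question, and are narrower in scope than
those of~\cite{KP}. They leave HPD for smooth projective varieties unchanged,
and give no new geometric descriptions of duals. The proofs rely on Perry's
duality theorem. They also rely on the observation of Bondal and
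Kapranov~\cite{BK} that a Serre functor takes the left orthogonal of a
subcategory to its right orthogonal. The new points are that this property of
a Serre functor is exactly what reflexivity requires, and that it can fail
with any prescribed period.

\subsection{Conventions}

We work over $\bC$. As in~\cite{P,KP}, a $T$-linear category is a small
idempotent-complete stable $\infty$-category with an action of $\Perf(T)$.
All functors are derived, and subcategories are full and closed under
isomorphism. For a subcategory $\cC$ we write
\begin{equation*}
\cC^\perp = \{F \mid \RHom(\cC,F) = 0\}, \qquad
\lp\cC = \{F \mid \RHom(F,\cC) = 0\}.
\end{equation*}
We set $N = \dim V$, and denote by $H$ and $H'$ the hyperplane classes of
$\bP(V)$ and $\bP(V^\vee)$.

\subsection{Organization of the paper}

In \S\ref{sec-prelim} we state the results on HPD that we use.
In \S\ref{sec-compare} we compare the two duals and prove
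Theorem~\ref{thm-criterion}. In \S\ref{sec-examples} we construct the
varieties $X$ and prove Theorem~\ref{thm-main}.

\section{Preliminaries on HPD}\label{sec-prelim}

In this section we recall the definitions of Lefschetz categories and their
duals. The material is from~\cite[\S\S6--8]{P}, and is summarized
in~\cite[\S2]{KP}.

\subsection{Lefschetz categories}

\begin{definition}
A \emph{Lefschetz category} over $\bP(V)$ is a $\bP(V)$-linear category $\cA$
together with an admissible subcategory $\cA_0$, the \emph{center}, for which
there are semiorthogonal decompositions
\begin{align}
\label{eq-right}
\cA &= \langle \cA_0, \cA_1(H), \dots, \cA_{m-1}((m-1)H) \rangle, \\
\label{eq-left}
\cA &= \langle \cA_{1-m}((1-m)H), \dots, \cA_{-1}(-H), \cA_0 \rangle .
\end{align}
Here $\cA_{1-m} \subset \dots \subset \cA_0 \supset \dots \supset \cA_{m-1}$,
and $\cA_i$ is right admissible for $i > 0$ and left admissible for $i < 0$.
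The least such $m$ is the \emph{length}.

The category is \emph{moderate} if its length is less than $N$. It is
\emph{right strong} if $\cA_i \cap \cA_{i+1}^\perp$ is admissible for all
$i \geq 0$, \emph{left strong} if $\cA_i \cap \lp\cA_{i-1}$ is admissible for
all $i \leq 0$, and \emph{strong} if both conditions hold. A \emph{Lefschetz
equivalence} is a $\bP(V)$-linear equivalence that identifies the centers.
\end{definition}

The subcategories $\cA_i$ are determined by the center~\cite[Lemma~2.4]{KP}.

\subsection{The right and left duals}

Let $\delta \colon \bH \to \bP(V) \times \bP(V^\vee)$ be the incidence
divisor, and let $\pi \colon \bH \to \bP(V)$ be the projection. Their
relative dualizing complexes are
\begin{equation}\label{eq-omega}
\omega_\delta = \cO(H+H')[-1], \qquad
\omega_\pi = \cO(H + (1-N)H')[N-2].
\end{equation}
Set $\bH(\cA) = \cA \otimes_{\Perf(\bP(V))} \Perf(\bH)$. The morphisms
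$\delta$ and $\pi$ induce functors between $\bH(\cA)$ and the categories
$\cA \otimes \Perf(\bP(V^\vee))$ and $\cA$. For $g = \delta$ or $\pi$, the
left adjoint of $g^*$ is $g_! = g_*(- \otimes \omega_g)$, and the right
adjoint of $g_*$ is $g^! = g^*(-) \otimes \omega_g$.

\begin{definition}\label{def-duals}
The right and left duals of a moderate Lefschetz category $\cA$ are the
$\bP(V^\vee)$-linear subcategories
\begin{align*}
\cA^\hpd &= \{C \in \bH(\cA) \mid
  \delta_* C \in \cA_0 \otimes \Perf(\bP(V^\vee))\}, \\
\ld\cA &= \{C \in \bH(\cA) \mid
  \delta_! C \in \cA_0 \otimes \Perf(\bP(V^\vee))\}.
\end{align*}
They are admissible in $\bH(\cA)$. Write $\gamma$ and $\beta$ for their
respective inclusions, $\gamma^*$ for the left adjoint of $\gamma$, and
$\beta^!$ for the right adjoint of $\beta$. Their centers are
\begin{equation*}
\cA^\hpd_0 = \gamma^*\pi^*(\cA_0), \qquad
\ld\cA_0 = \beta^!\pi^*(\cA_0).
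\end{equation*}
\end{definition}

By~\eqref{eq-omega} we have
\begin{equation}\label{eq-twist}
\ld\cA = \cA^\hpd \otimes \cO(-H).
\end{equation}
For a subcategory $\cN \subset \cA$, let $\cK(\cN) \subset \bH(\cA)$ be the
thick subcategory generated by the objects $\pi^*C \otimes \cO(tH')$ with
$C \in \cN$ and $t \in \bZ$. It is $\bP(V^\vee)$-linear.

\begin{theorem}[Perry]\label{thm-perry}
Let $\cA$ be a moderate Lefschetz category over $\bP(V)$.
\begin{enumerate}
\item\label{p-sod}
There are $\bP(V^\vee)$-linear semiorthogonal decompositions
\begin{equation*}
\bH(\cA) = \langle \cA^\hpd, \cK(\lp\cA_0) \rangle
         = \langle \cK(\cA_0^\perp), \ld\cA \rangle .
\end{equation*}
\item\label{p-center}
The functor $\pi_*\gamma$ takes values in $\cA_0$, and $\gamma^*\pi^*$ is
fully faithful on $\cA_0$.
\item\label{p-right}
If $\cA$ is right strong, then $\cA^\hpd$ is a left strong, moderate
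Lefschetz category of length $N - \#\{i \geq 0 \mid \cA_i = \cA_0\}$, and
there is a Lefschetz equivalence $\ld(\cA^\hpd) \simeq \cA$.
\item\label{p-left}
If $\cA$ is left strong, then $\ld\cA$ is a right strong, moderate Lefschetz
category, and there is a Lefschetz equivalence $(\ld\cA)^\hpd \simeq \cA$.
\end{enumerate}
\end{theorem}

Part~\eqref{p-sod} is~\cite[Lemma~2.22]{KP}, after twisting the second
decomposition there by $\cO(-H)$ and grouping the components by means
of~\eqref{eq-right} and~\eqref{eq-left}. Part~\eqref{p-center}
is~\cite[Lemmas~2.23 and~2.27]{KP}. Parts~\eqref{p-right} and~\eqref{p-left}
are~\cite[Theorems~8.7 and~8.9]{P} and their left-handed counterparts; see
also~\cite[Theorem~2.24 and Remark~2.26]{KP}.

\section{Comparison of the duals}\label{sec-compare}

In this section we express the left dual in terms of the right dual in two
ways. In~\S\ref{ss-before} we change the center before dualizing, and in
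\S\ref{ss-after} we change it afterwards. These give the two implications of
Theorem~\ref{thm-criterion}.

\subsection{Changing the center before dualizing}\label{ss-before}

\begin{proposition}\label{prop-before}
Let $\cA$ and $\cB$ be moderate Lefschetz categories with the same underlying
$\bP(V)$-linear category. If $\cA_0^\perp = \lp\cB_0$, then there is a
$\bP(V^\vee)$-linear equivalence $\ld\cA \simeq \cB^\hpd$ that takes
$\ld\cA_0$ onto $\cB^\hpd_0$.
\end{proposition}

\begin{proof}
Set $\cN = \cA_0^\perp = \lp\cB_0$. By
Theorem~\ref{thm-perry}\eqref{p-sod} we have
\begin{equation*}
\bH(\cA) = \langle \cK(\cN), \ld\cA \rangle
         = \langle \cB^\hpd, \cK(\cN) \rangle .
\end{equation*}
Let $\beta$ and $\gamma$ be the inclusions of $\ld\cA$ and $\cB^\hpd$. The
functors $\beta^!$ and $\gamma^*$ identify these two categories with the
quotient $\bH(\cA)/\cK(\cN)$. Hence
$\Psi = \gamma^*\beta \colon \ld\cA \to \cB^\hpd$ is a $\bP(V^\vee)$-linear
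equivalence, and $\Psi\beta^! \simeq \gamma^*$. In particular,
\begin{equation*}
\Psi(\ld\cA_0) = \gamma^*\pi^*(\cA_0).
\end{equation*}
The functor $\gamma^*\pi^*$ vanishes on $\cN$, because
$\pi^*\cN \subset \cK(\cN)$. Since
$\cA = \langle \cN, \cA_0 \rangle = \langle \cB_0, \cN \rangle$, it follows
that
\begin{equation*}
\gamma^*\pi^*(\cA_0) = \gamma^*\pi^*(\cA) = \gamma^*\pi^*(\cB_0)
= \cB^\hpd_0 . \qedhere
\end{equation*}
\end{proof}

\subsection{Changing the center after dualizing}\label{ss-after}

\begin{proposition}\label{prop-after}
Let $\cA$ be a moderate Lefschetz category. There is a $\bP(V^\vee)$-linear
equivalence $\Theta \colon \ld\cA \to \cA^\hpd$ that takes the left
orthogonal of $\ld\cA_0$ in $\ld\cA$ onto the right orthogonal of
$\cA^\hpd_0$ in $\cA^\hpd$.
\end{proposition}

\begin{proof}
By~\eqref{eq-omega} and~\eqref{eq-twist}, tensoring with $\omega_\pi$
restricts to a $\bP(V^\vee)$-linear equivalence
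$\Theta \colon \ld\cA \to \cA^\hpd$. Passing to right adjoints in the
isomorphism $\gamma\Theta \simeq \beta(-) \otimes \omega_\pi$ gives
$\Theta\beta^! \simeq \gamma^!(- \otimes \omega_\pi)$. Therefore
\begin{equation}\label{eq-theta}
\Theta(\ld\cA_0) = \gamma^!\pi^!(\cA_0).
\end{equation}

By Theorem~\ref{thm-perry}\eqref{p-center} we may regard $F = \pi_*\gamma$ as
a functor $\cA^\hpd \to \cA_0$. Its left and right adjoints are
\begin{equation*}
F^* = \gamma^*\pi^*|_{\cA_0}, \qquad F^! = \gamma^!\pi^!|_{\cA_0}.
\end{equation*}
The functor $F^*$ is fully faithful. In an adjoint triple one outer functor
is fully faithful if and only if the other is, so $F^!$ is fully faithful as
well. We thus have semiorthogonal decompositions
\begin{equation*}
\cA^\hpd = \langle \ker F, F^*(\cA_0) \rangle
         = \langle F^!(\cA_0), \ker F \rangle .
\end{equation*}
The first shows that $\ker F$ is the right orthogonal of $\cA^\hpd_0$.
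By~\eqref{eq-theta}, the second shows that it is the left orthogonal of
$\Theta(\ld\cA_0)$.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\textup{\ref{thm-criterion}}]
Suppose $\Phi$ is a $\bP(V)$-linear autoequivalence of $\cA$ such that
$\Phi(\lp\cA_0) = \cA_0^\perp$. Let $\cB$ be the category $\cA$ with center
$\cB_0 = \Phi(\cA_0)$. Then $\Phi$ is a Lefschetz equivalence
$\cA \simeq \cB$, and $\lp\cB_0 = \cA_0^\perp$. By
Proposition~\ref{prop-before} we obtain Lefschetz equivalences
$\ld\cA \simeq \cB^\hpd \simeq \cA^\hpd$.

Conversely, suppose $\cC = \cA^\hpd$ is Lefschetz equivalent to $\ld\cA$. By
parts~\eqref{p-right} and~\eqref{p-left} of Theorem~\ref{thm-perry}, the
category $\cC$ is moderate, and both $\ld\cC$ and $\cC^\hpd$ are Lefschetz
equivalent to~$\cA$. Under these identifications, the equivalence
$\Theta \colon \ld\cC \to \cC^\hpd$ of Proposition~\ref{prop-after} becomes
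the required autoequivalence.
\end{proof}

The following consequence should be compared with~\cite[Proposition~7.12]{P}.

\begin{corollary}\label{cor-gorenstein}
Let $X$ be a projective Gorenstein variety with a morphism to $\bP(V)$. For
every strong, moderate Lefschetz structure on $\Perf(X)$, the left and right
duals are Lefschetz equivalent.
\end{corollary}

\begin{proof}
By Serre duality, $\RHom(C,A) = 0$ if and only if
$\RHom(A, C \otimes \omega_X) = 0$. So the $\bP(V)$-linear autoequivalence
$- \otimes \omega_X$ takes $\lp\cA_0$ onto $\cA_0^\perp$.
\end{proof}

\section{Varieties with prescribed period}\label{sec-examples}

In this section we prove Theorem~\ref{thm-main}. In \S\ref{ss-variety} we
construct a variety $X$ with a divisor~$D$. In \S\ref{ss-structures} we
attach a Lefschetz structure on $\Perf(X)$ to each line bundle on $D$, and
in~\S\ref{ss-equivalences} we decide which of these structures are
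equivalent. In \S\ref{ss-proof} we compute the action of HPD on them.

\subsection{Quadric sections of joins}\label{ss-variety}

Fix $r$, and set
\begin{equation*}
(D,L) =
\begin{cases}
(\bP^{2r}, \cO(r)) & \text{if $r < \infty$,} \\
(\bP^2 \times \bP^3, \cO(1,1)) & \text{if $r = \infty$.}
\end{cases}
\end{equation*}
In both cases
\begin{equation}\label{eq-vanishing}
\RG(D,\cO_D) = \bC, \qquad \RG(D,L^{-1}) = \RG(D,L^{-2}) = 0 .
\end{equation}
We write tensor products of line bundles on $D$ by juxtaposition, and put
$K = \omega_D L$. Thus $K = \cO(-r-1)$ in the first case and $K = \cO(-2,-3)$
in the second. Hence
\begin{equation}\label{eq-order}
\text{the class of $K$ in $\Pic(D)/\langle L \rangle$ has order $r$.}
\end{equation}

The bundle $L$ gives a projectively normal embedding $D \subset \bP(W)$.
Choose a quadratic form~$q$ on $W$ that cuts out a smooth irreducible divisor
$Q \subset D$. Let $u,v$ be coordinates on~$\bC^2$, and consider the quadric
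section
\begin{equation*}
X_0 = \bJ(D,\bP^1) \cap \{uv = q\} \subset \bP(W \oplus \bC^2)
\end{equation*}
of the join of $D$ with the line $\bP^1 = \bP(\bC^2)$.

On the chart $u = 1$ the equation reads $v = q$, so this chart of $X_0$ is
the affine cone over $D$. The same holds for the chart $v = 1$. The
complement of the two charts is $Q$, and $X_0$ is smooth along $Q$ because
$Q$ is smooth. So $X_0$ is a normal variety, smooth away from the vertices
$p_1$ and $p_2$ of the two charts.

Let $X$ be the blowup of $X_0$ at $p_1$. It is normal, and smooth away from
$p_2$. The preimage $U_1 \subset X$ of the chart $u \neq 0$ is the total
space of $L^{-1}$, and the exceptional divisor is its zero section
\begin{equation*}
j \colon D \hookrightarrow X .
\end{equation*}
Let $H_0$ be the pullback to $X$ of the hyperplane class of
$\bP(W \oplus \bC^2)$. The quadrics through a point embed the blowup of
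projective space at that point, so $H = 2H_0 - D$ is very ample. It defines a
closed embedding
\begin{equation*}
f \colon X \hookrightarrow \bP(V), \qquad \text{with} \quad
j^*\cO(H) \cong L .
\end{equation*}
Note that $N \geq \dim X + 1 \geq 4$.

The next lemma is where the second vertex is used.

\begin{lemma}\label{lem-picard}
The image of $j^* \colon \Pic(X) \to \Pic(D)$ is generated by $L$.
\end{lemma}

\begin{proof}
The image contains $L = j^*\cO(H)$. Conversely, let $P$ be a line bundle
on~$X$. By homotopy invariance, $P|_{U_1}$ is the pullback of $j^*P$ along
the projection $U_1 \to D$. The chart $U_2 = \{v \neq 0\} \subset X$ is a
normal affine cone, so $\Pic(U_2) = 0$; see~\cite[\S10]{F}. Hence the
pullback of $j^*P$ to $U_1 \cap U_2$ is trivial.

The intersection $U_1 \cap U_2$ is the locus $q \neq 0$ in $U_1$. Its
complement in the smooth variety~$U_1$ consists of two prime divisors, namely
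the zero section and the preimage of $Q$. Their classes in
$\Pic(U_1) = \Pic(D)$ are $L^{-1}$ and $L^2$. So
$\Pic(U_1 \cap U_2) = \Pic(D)/\langle L \rangle$, and $j^*P$ is a power
of~$L$.
\end{proof}

\subsection{A family of Lefschetz structures}\label{ss-structures}

For $M \in \Pic(D)$ set $E_M = j_*M$. This is a perfect complex, since it is
supported in the smooth locus of $X$.

\begin{lemma}\label{lem-objects}
For every $M \in \Pic(D)$ the following hold:
\begin{enumerate}
\item\label{o-pair}
The pair $(E_M, E_{ML})$ is exceptional.
\item\label{o-serre}
There is an equality $E_M^\perp = \lp E_{MK}$ of subcategories of $\Perf(X)$.
\item\label{o-adm}
The subcategories $\langle E_M \rangle$, $E_M^\perp$, and
$\langle E_M, E_{ML} \rangle^\perp$ are admissible in $\Perf(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $D$ is Cartier with normal bundle $L^{-1}$. So for
$M' \in \Pic(D)$ there is an exact triangle
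\begin{equation*}
\RG(D, M^{-1}M') \to \RHom(E_M, E_{M'}) \to \RG(D, M^{-1}M'L^{-1})[-1].
\end{equation*}
Together with~\eqref{eq-vanishing}, this shows that $\RHom(E_M,E_M) = \bC$
and $\RHom(E_{ML},E_M) = 0$, which proves~\eqref{o-pair}.

For $F \in \Perf(X)$, Grothendieck duality for $j$ and Serre duality on $D$
give
\begin{align*}
\RHom(E_M,F)^\vee
&\simeq \RG(D, j^*F \otimes M^{-1}L^{-1})^\vee[1] \\
&\simeq \RHom(j^*F, MK)[\dim X]
\simeq \RHom(F, E_{MK})[\dim X].
\end{align*}
This proves~\eqref{o-serre}.

Since $X$ is projective, $\RHom$ between perfect complexes has finite total
dimension. Hence any exceptional collection generates an admissible
subcategory, whose right orthogonal is left admissible and whose left
orthogonal is right admissible. By~\eqref{o-serre}, each of the categories
\begin{equation*}
E_M^\perp = \lp E_{MK}, \qquad
\langle E_M, E_{ML} \rangle^\perp = \lp\langle E_{MK}, E_{MLK} \rangle
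\end{equation*}
is an orthogonal of both kinds. This proves~\eqref{o-adm}.
\end{proof}

\begin{definition}
For $M \in \Pic(D)$, let $\cA[M]$ be the $\bP(V)$-linear category $\Perf(X)$
together with the subcategory
\begin{equation*}
\cA[M]_0 = E_{ML}^\perp = \lp E_{MLK} .
\end{equation*}
\end{definition}

\begin{proposition}\label{prop-lefschetz}
The category $\cA[M]$ is a strong, moderate Lefschetz category of length~$2$
with center $\cA[M]_0$. Moreover,
\begin{equation}\label{eq-adjacent}
\cA[M]_0^\perp = \lp\cA[MK]_0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\cA_0 = \cA[M]_0$, $\cA_1 = \langle E_M \rangle$, and
$\cA_{-1} = \langle E_{ML^2K} \rangle$. By Lemma~\ref{lem-objects} these
subcategories are admissible, and
\begin{equation*}
\cA_1 \subset E_{ML}^\perp = \cA_0, \qquad
\cA_{-1} \subset \lp E_{MLK} = \cA_0 .
\end{equation*}
Since $j^*\cO(H) \cong L$, we have semiorthogonal decompositions
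\begin{align*}
\Perf(X) &= \langle \cA_0, E_{ML} \rangle
          = \langle \cA_0, \cA_1(H) \rangle, \\
\Perf(X) &= \langle E_{MLK}, \cA_0 \rangle
          = \langle \cA_{-1}(-H), \cA_0 \rangle .
\end{align*}
So $\cA[M]$ is a Lefschetz category of length $2 < N$. It is strong because,
in addition to $\cA_{\pm 1}$, the categories
\begin{align*}
\cA_0 \cap \cA_1^\perp &= \langle E_M, E_{ML} \rangle^\perp, \\
\cA_0 \cap \lp\cA_{-1} &= \lp\langle E_{MLK}, E_{ML^2K} \rangle
                        = \langle E_{ML}, E_{ML^2} \rangle^\perp
\end{align*}
are admissible by Lemma~\ref{lem-objects}\eqref{o-adm}. Finally, both sides
of~\eqref{eq-adjacent} equal $\langle E_{MLK} \rangle$.
\end{proof}

\subsection{Lefschetz equivalences}\label{ss-equivalences}

Because $f$ is a closed embedding, linearity over $\bP(V)$ determines the
action of an autoequivalence on sheaves, up to a twist and a shift.

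\begin{lemma}\label{lem-linear}
Let $\Phi$ be a $\bP(V)$-linear autoequivalence of $\Perf(X)$. There exist a
line bundle $P$ on $X$ and an integer $s$ such that
$\Phi(F) \simeq F \otimes P[s]$ for every coherent sheaf $F$ that lies in
$\Perf(X)$.
\end{lemma}

\begin{proof}
Put $R = \Phi(\cO_X)$. By linearity, $\Phi(f^*G) \simeq R \otimes f^*G$
functorially in $G \in \Perf(\bP(V))$. We therefore have isomorphisms,
functorial in $G$,
\begin{align*}
\RHom(G, f_*(R^\vee \otimes \Phi(F)))
&\simeq \RHom(\Phi(f^*G), \Phi(F)) \\
&\simeq \RHom(f^*G, F) \simeq \RHom(G, f_*F).
\end{align*}
The quasi-coherent derived category of $\bP(V)$ is the ind-completion of
$\Perf(\bP(V))$, so it follows that
$f_*(R^\vee \otimes \Phi(F)) \simeq f_*F$. The functor $f_*$ is exact and
fully faithful on coherent sheaves. Hence $R^\vee \otimes \Phi(F)$ is a
sheaf, and it is isomorphic to $F$.

Taking $F = \cO_X$ gives $R^\vee \otimes R \simeq \cO_X$. Thus every derived
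fiber of $R$ has total dimension one, and since $X$ is connected,
$R \simeq P[s]$ for a line bundle $P$ and an integer $s$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop-equivalent}
There is a Lefschetz equivalence $\cA[M] \simeq \cA[M']$ if and only if
$M^{-1}M'$ is a power of $L$.
\end{proposition}

\begin{proof}
Tensoring with $\cO(tH)$ is a Lefschetz equivalence
$\cA[M] \simeq \cA[ML^t]$. Conversely, a Lefschetz equivalence
$\Phi \colon \cA[M] \to \cA[M']$ identifies the left orthogonals of the
centers. It therefore takes $E_{ML}$ to a shift of $E_{M'L}$. By
Lemma~\ref{lem-linear} there is a line bundle $P$ on $X$ such that
$E_{ML} \otimes P \cong E_{M'L}$, that is, $M^{-1}M' \cong j^*P$. Now apply
Lemma~\ref{lem-picard}.
\end{proof}

\subsection{Proof of the main theorem}\label{ss-proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm-main}}]
By Propositions~\ref{prop-before} and~\ref{prop-lefschetz}, for every
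$M \in \Pic(D)$ there is a Lefschetz equivalence
\begin{equation}\label{eq-key}
\cA[M]^\hpd \simeq \ld\cA[MK^{-1}] .
\end{equation}
By Theorem~\ref{thm-perry}, the left side is left strong, the right side is
right strong, and both are moderate. So both sides are strong, and may be
dualized again in either direction. Taking right and left duals
in~\eqref{eq-key}, and using Theorem~\ref{thm-perry} once more, we get
\begin{equation*}
(\cA[M]^\hpd)^\hpd \simeq \cA[MK^{-1}], \qquad
\ld(\ld\cA[MK^{-1}]) \simeq \cA[M].
\end{equation*}

Set $\cA = \cA[\cO_D]$. By induction, all iterated duals of $\cA$ are
defined, strong, and moderate, and for $k \in \bZ$ we have
\begin{equation*}
\cA^{(2k)} \simeq \cA[K^{-k}], \qquad
\cA^{(2k+1)} \simeq \cA[K^{-k}]^\hpd .
\end{equation*}
This proves the first claim.

By Proposition~\ref{prop-equivalent} and~\eqref{eq-order}, we have
$\cA^{(2k)} \simeq \cA^{(2k')}$ if and only if $k \equiv k' \pmod r$. Since
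left and right duality are mutually inverse, the same condition is equivalent
to $\cA^{(2k+1)} \simeq \cA^{(2k'+1)}$. Finally, the even iterates have
length~$2$, while by Theorem~\ref{thm-perry}\eqref{p-right} the odd iterates
have length $N - 1 \geq 3$. So an even and an odd iterate are not Lefschetz
equivalent under any identification of $V$ with $V^\vee$. This proves the
second claim. The last assertion is the case $n = 1$, $n' = -1$.
\end{proof}

\begin{remark}
In these examples the even iterates all have underlying category $\Perf(X)$.
By~\eqref{eq-twist} and~\eqref{eq-key}, the odd iterates are also all
equivalent as $\bP(V^\vee)$-linear categories. The period is thus an
invariant of the center. For finite $r$ it is twice the Gorenstein index
of~$X$, since the local class group of $X$ at $p_2$ is
$\Pic(D)/\langle L \rangle$ and the canonical class corresponds to~$K$.
\end{remark}

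\end{document}
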